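# Sharp linear and nonlinear damping estimates for periodic roll waves of hyperbolic balance laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extending recent work of Rodrigues and Zumbrun, we determine when discontinuous periodic traveling waves of $n\times n$ hyperbolic balance laws admit damping estimates, and at which rates. For every $n$, and for characteristics of constant multiplicity, linear damping is equivalent to high-frequency spectral stability. Nonlinear damping obeys a different criterion. It holds if a diagonal scaling turns the reflection matrix at the shock into a strict contraction and, when forcing is allowed and the characteristic speeds depend on the state, only then. For each $n\ge7$ we construct a strictly hyperbolic system with a wave that satisfies the generic high-frequency stability condition, but for which nonlinear damping fails even without forcing. No such example exists for $n\le6$. The main new tool is a rearrangement lemma that lets arbitrarily small changes of the speeds act on trains of pulses like arbitrary orthogonal matrices.

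## 1. Introduction

We study roll waves, that is, periodic traveling waves with one Lax shock per period, of a system

$$\partial_t f_0(W)+\partial_x f(W)=R(W),\qquad W\in\mathbb R^n. \tag{1.1}$$

The model case is the Saint-Venant system, whose spectral theory is developed in [JNRYZ]. A *damping estimate* bounds the $H^k$ norm of a perturbation by an exponentially decaying term and a fading average of its $L^2$ norm. In stability proofs, its nonlinear version restores the derivatives lost in the iteration.

For strictly hyperbolic systems, Rodrigues and Zumbrun [RZ] attach to the wave a real matrix $B$ of size $n-1$ and the two numbers

$$\mu(B)=\max_U\rho(UB)\ \le\ \bar\mu(B)=\inf_S\|SBS^{-1}\|. \tag{1.2}$$

Here $\rho$ is the spectral radius, $U$ is diagonal unitary and $S$ is diagonal invertible. For rationally independent travel times across a cell, high-frequency spectral stability amounts to $\mu(B)<1$. Their main result [RZ, Proposition 4.4] is a linear damping estimate under the condition $\bar\mu(B)<1$, and they show that $\mu(B)=\bar\mu(B)$ if $n\le6$. They leave open whether damping holds in the gap between the two conditions, as well as the nonstrictly hyperbolic case.

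We answer both questions, the second for constant multiplicities. For $k$ above the regularity threshold of [RZ], which we show to be necessary, our results are the following.

- **Linear damping** holds if and only if the wave is high-frequency spectrally stable. There is no restriction on $n$ and no nonresonance assumption (Theorem 3.1).
- **Nonlinear damping** holds if $\bar\mu(B)<1$. If the speeds depend on the state, this condition is also necessary for the estimate with forcing terms (Theorem 3.2).
- For strictly hyperbolic systems, the implication from $\mu(B)<1$ to nonlinear damping, with or without forcing, is **true for $n\le6$ and false for every $n\ge7$** (Theorem 3.3).

The first two theorems also identify the supremum of the admissible rates.

Zumbrun [Z] proves that a frequency-domain form of linear damping is equivalent to high-frequency resolvent bounds for noncharacteristic waves, and notes that roll waves fall outside that argument. See [Ba, ABYZ] for recent work on nonlinear damping and on fronts.

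The quantities (1.2) also have a history in control theory, where they are Doyle's structured singular value and its upper bound [Do]. The condition $\mu<1$ is the Hale–Silkowski criterion for difference equations [HV]. Coron, Bastin and d'Andréa-Novel [CBA] showed that $\bar\mu<1$ gives nonlinear $H^2$ stability for boundary problems on an interval. Their paper also contains the equality $\mu=\bar\mu$ for real matrices of size at most five, and a counterexample of size six due to Voisin. Coron and Nguyen [CN] exploited the dependence of travel times on the state to show that $\bar\mu<1$ does not give $C^1$ stability.

Closest to our necessity result is the theorem of Shamma [Sh] and Megretski–Treil [MT], by which the scaling condition is necessary for robustness against *arbitrary* time-varying contractions in each channel. Our difficulty is that a small solution of (1.1) only produces smooth changes of time close to the identity.

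### 1.1. Reader's guide

At top order the modes decouple inside each cell, and their traces at the shocks solve a difference equation with matrix $B$. In the linear problem the delays are constant. Plancherel's theorem can then replace the pointwise boundary dissipation used in [RZ].

In the nonlinear problem the delays fluctuate. We test the estimate on trains of very narrow pulses, whose arrival times we adjust by a small smooth background. When $\bar\mu(B)\ge1$, convex duality gives a pattern of amplitudes that does not decay and is reproduced after each reflection, up to a different orthogonal transformation in each characteristic family. We must undo these transformations by moving pulses, although pulses of one family cannot overtake each other. This is possible if the pulses are arranged on many separated scales.

### 1.2. Plan of the paper

Section 2 collects the linear algebra. Section 3 states the theorems and proves the estimates, and Section 4 proves their sharpness. Section 5 gives the unforced counterexample, using a matrix constructed in Appendix A. Section 6 lists some remaining questions.

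## 2. Three linear algebraic lemmas

Fix a splitting $\mathbb R^d=\mathbb R^{d_1}\oplus\dots\oplus\mathbb R^{d_p}$, times $\tau_i>0$, signs $s_i=\pm1$ and $B\in\mathcal M_d(\mathbb R)$. In (1.2) we now take $S$ real, invertible and block diagonal, and $U=\operatorname{diag}(u_iI_{d_i})$ with $|u_i|=1$. For $\lambda\in\mathbb C$ and $\xi,a\in\mathbb R$, set

$$D_{\lambda,\xi}=\operatorname{diag}\big(e^{-\lambda\tau_i-\mathrm i s_i\xi}I_{d_i}\big),\qquad B_{\lambda,\xi}=BD_{\lambda,\xi},\qquad B_a=B_{a,0}.$$

Define two exponents in $[-\infty,\infty)$ by

$$\sigma_{\rm sp}=\sup\{\Re\lambda:\ \det(I-B_{\lambda,\xi})=0\text{ for some }\xi\},\qquad \sigma_{\rm sc}=\inf\{a:\ \bar\mu(B_a)<1\}.$$

The high-frequency spectral stability condition of [RZ, Lemma 4.2(1)] reads as follows.

**(HF)** For some $\eta,M>0$, $|\det(I-B_{\lambda,\xi})|$ is bounded away from zero on $\{\Re\lambda\ge-\eta,\ |\lambda|\ge M,\ \xi\in\mathbb R\}$.

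The first lemma is classical in the theory of difference equations; compare [HV].

**Lemma 2.1.**

1. *If $a>\sigma_{\rm sp}$, then $(I-B_{\lambda,\xi})^{-1}$ is bounded on $\{\Re\lambda\ge a,\ \xi\in\mathbb R\}$.*
2. *Condition (HF) is equivalent to $\sigma_{\rm sp}<0$, and follows from $\mu(B)<1$.*
3. *One has $\bar\mu(B_a)<1$ if and only if $a>\sigma_{\rm sc}$.*

*Proof.* If (1) fails, then $\det(I-B_{\lambda_l,\xi_l})\to0$ along a sequence with $\Re\lambda_l\to a'\in[a,\infty)$ and $D_{\mathrm i\Im\lambda_l,\xi_l}\to U$. The functions $\lambda\mapsto\det(I-B_{\lambda+\mathrm i\Im\lambda_l,\xi_l})$ converge locally uniformly to $\det(I-BUD_{\lambda,0})$. This limit vanishes at $a'$ and tends to $1$ as $\Re\lambda\to\infty$. Hurwitz's theorem gives $\sigma_{\rm sp}\ge a'$, a contradiction.

By (1), $\sigma_{\rm sp}<0$ implies (HF). Conversely, Dirichlet's theorem gives $\omega_l\to\infty$ with $D_{\mathrm i\omega_l,0}\to I$, so (HF) excludes every zero with $\Re\lambda\ge-\eta$. The spectral radius of an analytic matrix function is subharmonic, whence $\rho(B_{\lambda,\xi})\le\mu(B)\max_ie^{-\tau_i\Re\lambda}$. This proves (2).

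Finally, the set $\{a:\bar\mu(B_a)<1\}$ is open, and $\bar\mu(B_a)$ is nonincreasing in $a$ because $D_{a,0}$ commutes with every $S$. ∎

The second lemma is a form of the duality underlying [MT, Sh]. A subscript $i$ on $\mathsf L$ or $\mathsf R$ denotes the $i$th block of rows.

**Lemma 2.2.** *Suppose that $a=\sigma_{\rm sc}$ is finite. There are nonzero $\mathsf R,\mathsf L\in\mathcal M_d(\mathbb R)$ and $\Theta_1,\dots,\Theta_p\in\mathrm O(d)$ such that*

$$\mathsf L=B_a\mathsf R,\qquad \mathsf L_i=\mathsf R_i\Theta_i\quad(1\le i\le p).$$

*Proof.* We claim that no symmetric block diagonal $H$ satisfies $H-B_a^THB_a>0$. Otherwise the same inequality holds at all $a'$ near $a$. For $a'>a$ we have $\rho(B_{a'})<1$, so

$$H=\sum_{l\ge0}(B_{a'}^T)^l\,(H-B_{a'}^THB_{a'})\,B_{a'}^l>0.$$

Taking now $a'<a$ and $S=H^{1/2}$ gives $\bar\mu(B_{a'})<1$, which is absurd.

By separation, there is a nonzero symmetric $\Sigma\ge0$ orthogonal to all the matrices $H-B_a^THB_a$. This says that $\Sigma$ and $B_a\Sigma B_a^T$ have the same diagonal blocks. With $\mathsf R=\Sigma^{1/2}$ and $\mathsf L=B_a\mathsf R$ we get $\mathsf L_i\mathsf L_i^T=\mathsf R_i\mathsf R_i^T$, which provides $\Theta_i$. ∎

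The third lemma is the key to necessity. It was suggested by the treatment of compact group extensions in [ORW]. Write $\mathcal Q=\{0,\dots,Q-1\}^J$. A *triangular shift* is a map of $\mathbb Z^J$ of the form

$$(\pi m)_l=m_l+\nu_l(m_1,\dots,m_{l-1}),\qquad \nu_l\in\{0,\dots,Q-1\}.$$

Such a map is injective.

**Lemma 2.3 (Rearrangement).** *For every $\eta>0$ there are $J$, $Q$ and $\Gamma:\mathbb Z^J\to\mathrm O(d)$ with the following property. For each $\Theta\in\mathrm O(d)$ there is a triangular shift $\pi$ such that*

$$\pi m\in\mathcal Q,\qquad \|\Gamma(\pi m)-\Theta\Gamma(m)\|\le\eta$$

*for all but a fraction $\eta$ of the points $m\in\mathcal Q$.*

*Proof.* Let $\Gamma_0=I,\Gamma_1,\dots,\Gamma_{P-1}$ be an $\eta$-net of $\mathrm O(d)$, extended $P$-periodically, and put $\Gamma(m)=\Gamma_{m_1}\cdots\Gamma_{m_J}$. Starting from $\Delta_0=\Theta$, let $\nu_l$ be the least $\nu\ge0$ with $\|\Gamma_\nu-\Delta_{l-1}\|\le\eta$, and set

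$$\Delta_l=\Gamma_{m_l+\nu_l}^{-1}\,\Delta_{l-1}\,\Gamma_{m_l}.$$

Then $\nu_l$ depends only on $m_1,\dots,m_{l-1}$, and $\Delta_J=\Gamma(\pi m)^{-1}\Theta\Gamma(m)$.

If $P$ divides $m_l$, then $\|\Delta_l-I\|\le\eta$. Once this inequality holds, we have $\nu_{l+1}=0$ and $\Delta_{l+1}$ is orthogonally conjugate to $\Delta_l$, so the inequality persists. Thus, when $P$ divides $Q$, we have $\|\Delta_J-I\|\le\eta$ outside a fraction $(1-1/P)^J$ of $\mathcal Q$. Also $\pi m\in\mathcal Q$ outside a fraction $JP/Q$. Take $J$ large, then $Q$ large. ∎

## 3. General systems

### 3.1. Spectral analysis

We work in the frame of the wave. Its profile $\bar W$ is then a stationary $X$-periodic solution of (1.1), smooth up to the boundary in each cell of $\widetilde{\mathbb R}=\bigcup_j(jX,(j+1)X)$. Jumps at the points $jX$ are written $[\,\cdot\,]$. Along the profile set $A_0=df_0$, $A=df$ and $E=dR$. We assume the following.

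**(H1)** Near the range of the profile, $f_0,f,R$ are smooth, $df_0$ is invertible, and $\mathcal A=(df_0)^{-1}df$ is diagonalizable with distinct real eigenvalues $\alpha_0,\alpha_1,\dots,\alpha_p$ of constant multiplicities $1,d_1,\dots,d_p$.

**(H2)** Along the profile, the *transverse* speeds $\alpha_1,\dots,\alpha_p$ do not vanish on $[0,X]$. The *sonic* speed $\alpha_0$ vanishes only at one point $x_s\in(0,X)$, and $\alpha_0'(x_s)>0$.

Thus $d=n-1$. For $i\ge1$ put $s_i=\operatorname{sign}\alpha_i$ and $\tau_i=\int_0^X|\alpha_i|^{-1}$. Characteristics of family $i$ depart from one end $x_i^{\rm dep}$ of $[0,X]$ and arrive at the other end $x_i^{\rm arr}$.

The linearized problem of [RZ] is

$$A_0\partial_tw+\partial_x(Aw)-Ew=F,\qquad y'[f_0(\bar W)]-y[R(\bar W)]+[Aw]=G, \tag{3.1}$$

where $y=(y_j(t))$ is the sequence of shock shifts. Let $T=(T_0,\dots,T_p)$ be a smooth eigenbasis of $\mathcal A(\bar W)$ on $[0,X]$. Then $u=T^{-1}w$ solves

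$$\partial_tu+\alpha\partial_xu+(\gamma+\beta)u=T^{-1}A_0^{-1}F, \tag{3.2}$$

where $\alpha=\operatorname{diag}(\alpha_iI)$, $\gamma$ is block diagonal and $\beta$ has zero diagonal blocks. Multiplying $T_i$ by an invertible solution of $\alpha_iY'+\gamma_iY=0$, we arrange that $\gamma_i=0$ for $i\ge1$. For $\zeta\in\mathbb R^d$ define

$$\mathcal M_{\rm dep}\zeta=\sum_{i\ge1}s_i(AT_i)(x_i^{\rm dep})\zeta_i,\qquad \mathcal M_{\rm arr}\zeta=\sum_{i\ge1}s_i(AT_i)(x_i^{\rm arr})\zeta_i.$$

At each shock, $[Aw]=\mathcal M_{\rm dep}u^{\rm dep}-\mathcal M_{\rm arr}u^{\rm arr}$ up to traces of $u_0$. Here $u^{\rm dep}$ and $u^{\rm arr}$ collect the transverse traces departing from and arriving at that shock. Our last structural assumption is the Lopatinsky condition.

**(H3)** The $n\times n$ matrix $(\mathcal M_{\rm dep},[f_0(\bar W)])$ is invertible.

It defines the *reflection matrix* $B$ and a row vector $\mathsf c$ by

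$$\mathcal M_{\rm arr}=\mathcal M_{\rm dep}B+[f_0(\bar W)]\,\mathsf c. \tag{3.3}$$

When all $d_i=1$, these are the assumptions of [RZ], and $B$ is their matrix up to a diagonal conjugation. For an integer $k\ge1$, set

$$\sigma_{\rm son}=-\gamma_0(x_s)-(k-\tfrac12)\alpha_0'(x_s).$$

The inequality $\sigma_{\rm son}<0$ is the regularity condition of [RZ]. It holds for all large $k$.

### 3.2. Linear and nonlinear damping estimates

All estimates are a priori estimates, for solutions that are smooth on each closed cell and whose derivatives are continuous in time with values in $L^2\times\ell^2$. Norms in $x$ are taken on $\widetilde{\mathbb R}$. Put

$$\mathcal N^2=\sum_{l<k}\|\partial_t^lF\|_{H^{k-l}}^2+\sum_{l\le k}\|\partial_t^lG\|_{\ell^2}^2.$$

We say that *linear damping holds at rate $\theta>0$* if there is $C$ such that every solution of (3.1), on any interval $[0,t_*]$, satisfies

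$$\|w(t)\|_{H^k}^2\le Ce^{-\theta t}\|w(0)\|_{H^k}^2+C\int_0^te^{-\theta(t-s)}\big(\|w\|_{L^2}^2+\|y\|_{\ell^2}^2+\mathcal N^2\big)(s)\,ds. \tag{3.4}$$

This is the conclusion of [RZ, Proposition 4.4].

**Theorem 3.1.** *Assume (H1)–(H3) and $k\ge1$, and set $\theta_{\rm lin}=-2\max(\sigma_{\rm sp},\sigma_{\rm son})$. Linear damping holds at every positive rate $\theta<\theta_{\rm lin}$ and at no positive rate $\theta>\theta_{\rm lin}$. In particular, it holds at some rate if and only if (HF) holds and $\sigma_{\rm son}<0$.*

For the nonlinear problem, fix $\chi_*\in C_c^\infty(-X,X)$ equal to $1$ near $0$, and put $\psi=\sum_jy_j(t)\chi_*(x-jX)$. The unknown $V(x,t)=W(x-\psi(x,t),t)=\bar W+v$ has fixed shocks. With forcing terms included, it solves

$$\partial_tV+\frac{\mathcal A(V)+\psi_t}{1-\psi_x}\,\partial_xV=(df_0)^{-1}R(V)+F,\qquad y'[f_0(V)]+[f(V)]=G. \tag{3.5}$$

We say that *nonlinear damping holds at rate $\theta>0$* if there are $C,\varepsilon>0$ such that (3.4) holds, with $v$ in place of $w$, for every solution of (3.5) that satisfies, throughout $[0,t_*]$,

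$$\|v\|_{H^k}+\|y\|_{\ell^2}+\sum_{l<k}\big(\|\partial_t^lF\|_{H^{k-l}}+\|\partial_t^lG\|_{\ell^2}\big)\le\varepsilon. \tag{3.6}$$

For necessity we use a condition weaker than genuine nonlinearity.

**(H4)** For each $i\ge1$, the differential $d\alpha_i$ is nonzero at some point of the profile.

**Theorem 3.2.** *Assume (H1)–(H3) and $k\ge2$, and set $\theta_{\rm nl}=-2\max(\sigma_{\rm sc},\sigma_{\rm son})$. Nonlinear damping holds at every positive rate $\theta<\theta_{\rm nl}$. Under (H4) it holds at no positive rate $\theta>\theta_{\rm nl}$, so that it holds at some rate if and only if $\bar\mu(B)<1$ and $\sigma_{\rm son}<0$.*

**Theorem 3.3.** *Consider roll waves of strictly hyperbolic systems satisfying (H1)–(H3).*

1. *If $n\le6$, $k\ge2$, $\mu(B)<1$ and $\sigma_{\rm son}<0$, then nonlinear damping holds at some rate.*
2. *For every $n\ge7$ there is such a wave with $\mu(B)<1$ and $\sigma_{\rm son}=\frac12-k$ for which nonlinear damping fails for all $k\ge2$ and all $\theta>0$, even among solutions with $F=0$, $G=0$ and $y=0$.*

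Part (1) follows from Theorem 3.2 and the equality $\mu=\bar\mu$ for real matrices of size at most five ([CBA], [RZ, Lemma 2.1]). Part (2) is proved in Section 5.

### 3.3. Proof of the estimates

We prove the positive parts of Theorems 3.1 and 3.2 together. In the linear case set $\varepsilon=0$, and in the nonlinear case set $u=T^{-1}v$. Let $|\cdot|_{\rm tr}$ be the $\ell^2$ norm of all traces at the shocks, and put

$$\mathcal K=\|u\|_{H^{k-1}}+\sum_{l<k}|\partial_x^lu|_{\rm tr}+\|y\|_{\ell^2}+\mathcal N.$$

*Reduction to top order.* We construct $z$ with $\|z-\partial_x^ku\|_{L^2}\lesssim\varepsilon\|u\|_{H^k}+\|u\|_{H^{k-1}}$ such that, with $Z=(\alpha_i^kz_i)_{i\ge1}$,

$$\partial_tz+\tilde\alpha\partial_xz+(\gamma+k\alpha')z=r,\qquad Z^{\rm dep}=BZ^{\rm arr}+g. \tag{3.7}$$

Here $\tilde\alpha=\operatorname{diag}(\tilde\alpha_iI)$ is $O(\varepsilon)$-close to $\alpha$ in $W^{1,\infty}_x$, and

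$$\|r\|_{L^2}\lesssim\varepsilon\|u\|_{H^k}+\mathcal K,\qquad \|g\|_{\ell^2}\lesssim|z_0|_{\rm tr}+\varepsilon|Z|_{\rm tr}+\mathcal K. \tag{3.8}$$

Since the $\alpha_i$ are distinct, there is a smooth compensator $K(x)$ with $\alpha K-K\alpha=\beta$. In the linear case take $z=\partial_x^ku+K\partial_x^{k-1}u$ and $\tilde\alpha=\alpha$. Differentiating (3.2) gives the interior equation, because the commutator cancels $\beta\partial_x^ku$.

In the nonlinear case, $u$ solves

$$\partial_tu+\mathsf A\partial_xu+(\gamma+\beta)u=T^{-1}F+\mathsf N,\qquad \mathsf A=T^{-1}\frac{\mathcal A(V)+\psi_t}{1-\psi_x}T,$$

with $\|\mathsf N\|_{H^k}\lesssim\|u\|_{H^k}^2+\|(y,y')\|_{\ell^2}$. The jump condition gives $\|y'\|_{\ell^2}\lesssim|u|_{\rm tr}+\|G\|_{\ell^2}$. Hence $\|\mathsf A-\alpha\|_{H^k}\lesssim\varepsilon$ and, as $k\ge2$,

$$\|[\partial_x^k,\mathsf A-\alpha]\partial_xu\|_{L^2}\lesssim\varepsilon\|u\|_{H^k}.$$

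By (H1) there is a smooth $\mathsf P(x,u)$, with $\mathsf P(x,0)=I$, such that $\mathsf P\mathsf A\mathsf P^{-1}=\tilde\alpha$ is scalar on each block. The matrix $\mathsf P-I$ and its first derivatives in $(x,t)$ are $O(\varepsilon)$. The previous computation therefore applies to $z=\mathsf P\partial_x^ku+K\partial_x^{k-1}u$, with errors $O(\varepsilon\|u\|_{H^k})$.

For the boundary relation, differentiate the jump condition $l$ times in $t$, and use the interior equation to convert time derivatives of traces into space derivatives. For $l<k$ this gives, by induction, $\|y^{(l+1)}\|_{\ell^2}\lesssim\mathcal K$. In the nonlinear case all quantities involved are also $O(\varepsilon)$, by (3.6) and Sobolev embedding. For $l=k$, the traces of $\partial_x^ku$ and the derivative $y^{(k+1)}$ enter linearly, and we obtain

$$y^{(k+1)}\big([f_0(\bar W)]+O(\varepsilon)\big)+\big[\big(AT(-\alpha)^k+O(\varepsilon)\big)\partial_x^ku\big]=O_{\ell^2}(\mathcal K).$$

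Now (H3) and (3.3) complete the proof of (3.7)–(3.8).

Our next goal is the inequality

$$\|z(t)\|_{L^2}^2\lesssim e^{2at}\|z(0)\|_{L^2}^2+\int_0^te^{2a(t-s)}\big(\varepsilon^2\|u\|_{H^k}^2+\mathcal K^2\big)\,ds. \tag{3.9}$$

We prove it for $a>\max(\sigma_{\rm sp},\sigma_{\rm son})$ in the linear case, and for $a>\max(\sigma_{\rm sc},\sigma_{\rm son})$ and small $\varepsilon$ in the nonlinear case.

*Sonic mode.* As in [DR, RZ], let $\Omega>0$ solve

$$\alpha_0\Omega'=2\big(\gamma_0+(k-\tfrac12)\alpha_0'+\sigma_{\rm son}\big)\Omega$$

on $[0,X]$. It is smooth because the bracket vanishes at $x_s$. Since $\alpha_0(0)<0<\alpha_0(X)$, the energy $\mathcal E_0=\int\Omega z_0^2$ satisfies

$$\mathcal E_0'+c|z_0|_{\rm tr}^2\le(2\sigma_{\rm son}+C\varepsilon)\mathcal E_0+C\|r\|_{L^2}\|z_0\|_{L^2}. \tag{3.10}$$

So $\|z_0(t)\|_{L^2}^2$ and $\int_0^te^{2a(t-s)}|z_0|_{\rm tr}^2\,ds$ are both bounded by the right side of (3.9).

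*Transverse modes, linear case.* Here $(\partial_t+\alpha_i\partial_x)Z_i=\alpha_i^kr_i$. Extend $Z^{\rm dep}$ by zero to negative times, and define $(\mathcal SZ^{\rm dep})_i(j,s)=Z_i^{\rm dep}(j-s_i,s-\tau_i)$. Integration along characteristics gives, on $[0,t]$,

$$Z^{\rm dep}=B\mathcal SZ^{\rm dep}+\tilde g,\qquad \int_0^te^{-2as}\|\tilde g\|_{\ell^2}^2\lesssim\|z(0)\|_{L^2}^2+\int_0^te^{-2as}\big(\|r\|_{L^2}^2+\|g\|_{\ell^2}^2\big).$$

Extend $\tilde g$ by zero after time $t$, and extend $Z^{\rm dep}$ by the recursion; it grows at most exponentially. After a Laplace transform in time and a Fourier transform in $j$, the solution operator is multiplication by $(I-B_{\lambda,\xi})^{-1}$. This symbol is analytic and bounded for $\Re\lambda\ge a$ by Lemma 2.1. The Paley–Wiener theorem gives

$$\int_0^te^{-2as}\|Z^{\rm dep}\|_{\ell^2}^2\lesssim\int_0^te^{-2as}\|\tilde g\|_{\ell^2}^2.$$

A second integration along characteristics gives

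$$e^{-2at}\|Z(t)\|_{L^2}^2\lesssim\|z(0)\|_{L^2}^2+\int_0^te^{-2as}\big(\|Z^{\rm dep}\|_{\ell^2}^2+\|r\|_{L^2}^2\big).$$

With (3.8) and the sonic bound, this proves (3.9).

*Transverse modes, nonlinear case.* We use weights of the type found in [CBA, RZ]. Choose $a'$ with $\max(\sigma_{\rm sc},\sigma_{\rm son})<a'<a$, and a block diagonal $H>0$ with $B_{a'}^THB_{a'}<H$. Let $\mathsf t_i(x)$ be the travel time from $x_i^{\rm dep}$ to $x$, and set

$$\mathcal E_1=\sum_{i\ge1}\int|\alpha_i|^{-1}e^{2a'\mathsf t_i}\langle H_iZ_i,Z_i\rangle\,dx,\qquad Y=D_{a',0}^{-1}Z^{\rm arr}.$$

Then

$$\mathcal E_1'\le(2a'+C\varepsilon)\mathcal E_1+\langle HZ^{\rm dep},Z^{\rm dep}\rangle-\langle HY,Y\rangle+C\varepsilon|Z|_{\rm tr}^2+C\|r\|_{L^2}\|z\|_{L^2}.$$

Since $Z^{\rm dep}=B_{a'}Y+g$, for small $\varepsilon$ the boundary terms add up to at most $C(|z_0|_{\rm tr}^2+\mathcal K^2)$. Adding a large multiple of (3.10) and integrating proves (3.9).

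*Conclusion.* Choose $a$ as above with $2a<-\theta$. By interpolation, $\|u\|_{H^k}\lesssim\|z\|_{L^2}+\|u\|_{L^2}$, and for every $\eta>0$

$$\mathcal K^2\le\eta\|u\|_{H^k}^2+C_\eta\big(\|u\|_{L^2}^2+\|y\|_{\ell^2}^2+\mathcal N^2\big).$$

The equation shows that $\frac{d}{dt}\|u\|_{L^2}^2-2a\|u\|_{L^2}^2$ obeys a bound of the same form. Hence

$$\|u(t)\|_{H^k}^2\le Ce^{2at}\|u(0)\|_{H^k}^2+\int_0^te^{2a(t-s)}\Big(C(\eta+\varepsilon^2)\|u\|_{H^k}^2+C_\eta\big(\|u\|_{L^2}^2+\|y\|_{\ell^2}^2+\mathcal N^2\big)\Big)ds.$$

If $C(\eta+\varepsilon^2)\le-2a-\theta$, Gronwall's lemma gives (3.4). ∎

## 4. Sharpness of the estimates

### 4.1. Pulses

A *background* is a smooth function $v^0$ on $\widetilde{\mathbb R}\times[0,t_*]$ that vanishes outside a finite set $\mathcal J$ of cells, with $\delta=\|v^0\|_{C^{k+1}}$ small. Put $V^0=\bar W+v^0$. The linearization in $V$ of the interior equation (3.5), at $V=V^0$ and $y=0$, is an operator

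$$\mathcal L=\partial_t+\mathcal A(V^0)\partial_x+\text{terms of order zero}.$$

For $v^0=0$, $A_0\mathcal L$ is the operator in (3.1). Let $\Pi_i$ be the spectral projectors of $\mathcal A(V^0)$.

We use the geometric optics of Lax [La]. Let $\varphi$ solve $\varphi_t+\alpha_i(V^0)\varphi_x=0$, with $\varphi_x\ne0$. Let $b=\Pi_ib$ solve $\Pi_i\mathcal Lb=0$, which is a linear ODE along characteristics. We can then solve $\varphi_x(\mathcal A(V^0)-\alpha_i(V^0))b_1=-\mathcal Lb$. For a fixed nonzero $\chi\in C_c^\infty(\mathbb R)$, the *pulse*

$$w=N^{\frac12-k}\big(b\,\chi'(N\varphi)+N^{-1}b_1\,\chi(N\varphi)\big) \tag{4.1}$$

satisfies $\mathcal Lw=N^{-\frac12-k}\chi(N\varphi)\mathcal Lb_1$.

The pulse has width $O(1/N)$. As $N\to\infty$, it stays bounded in $H^k$ and tends to zero in $L^2$. All derivatives of $\mathcal Lw$ of order at most $k$ are $O(1/N)$ in $L^2_x$. Those of the quadratic terms in (3.5), of which the worst has the form $w\,\partial_xw$, are $O(N^{3/2-k})$ in $L^2_x$. They tend to zero when $k\ge2$.

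*Sonic mode.* Take $v^0=0$, $i=0$, $\varphi(x,0)=x-x_s$ and $b(x,0)=T_0(x)$. The pulse remains at $x_s$, where $\varphi_x=e^{-\alpha_0'(x_s)t}$ and $b=e^{-\gamma_0(x_s)t}T_0$. Therefore

$$\lim_{N\to\infty}\|w(t)\|_{H^k}^2=c\,|b|^2\varphi_x^{2k-1}=c'e^{2\sigma_{\rm son}t}.$$

Apply (3.4) to a small multiple of $w$, with $y=0$. This gives $e^{2\sigma_{\rm son}t}\le Ce^{-\theta t}$ for all $t$. So $\theta\le-2\sigma_{\rm son}$ is necessary in both theorems.

*Transverse modes.* An *event* $\mathbf v=(j,t_{\mathbf v})$ consists of a shock and a time. The $i$-characteristic of $V^0$ departing from $\mathbf v$ arrives at an event $\Phi_i(\mathbf v)$. If $v^0=0$, then $\Phi_i(\mathbf v)=\mathbf v+\mathbf e_i$, where $\mathbf e_i=(s_i,\tau_i)$. For a finitely supported map $\zeta$ from events to $\mathbb R^d$, define

$$(\Phi_*\zeta)_i(\Phi_i\mathbf v)=\zeta_i(\mathbf v),\qquad |\zeta|_a^2=\sum_{\mathbf v}e^{-2at_{\mathbf v}}|\zeta(\mathbf v)|^2.$$

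We always assume that $0<t_{\mathbf v}<t_*-\max_i\tau_i-1$ on the support of $\zeta$.

**Lemma 4.1.** *Let $\theta>0$ and $a>-\theta/2$. If linear damping holds at rate $\theta$, there is $C_1$, independent of $t_*$, such that for $v^0=0$ and all $\zeta$*

$$|\zeta|_a\le C_1\,|\zeta-B\Phi_*\zeta|_a. \tag{4.2}$$

*If $k\ge2$ and nonlinear damping holds at rate $\theta$, there is $C_1$, independent of $t_*$ and $\mathcal J$, such that (4.2) holds for all $\zeta$ and all backgrounds with $\delta\le\delta_0(t_*,\mathcal J)$.*

By summing over real and imaginary parts or over columns, (4.2) extends to complex-valued and matrix-valued $\zeta$.

*Proof.* From each event $\mathbf v$ and in each transverse family, launch a pulse (4.1), with $\varphi=t-t_{\mathbf v}$ and $b=\Pi_iT_i\zeta_i(\mathbf v)$ on the departure shock. Follow it across one cell. Because $\gamma_i=0$, along its central characteristic we have

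$$b=T_i\zeta_i(\mathbf v)+O(\delta|\zeta_i(\mathbf v)|),\qquad \varphi_t=1+O(\delta).$$

Let $w^N$ be the sum of these pulses. Characteristics of one family are disjoint, and those of different families cross at most once. Hence

$$\liminf_{N\to\infty}\int_0^{t_*}e^{-2at}\|w^N\|_{H^k}^2\ge c|\zeta|_a^2,\qquad \limsup_{N\to\infty}\ \sup_t\|w^N\|_{H^k}\le C_{t_*}|\zeta|_a. \tag{4.3}$$

Define the shifts

$$y_j^N(t)=N^{-\frac12-k}\sum_{\mathbf v=(j,t_{\mathbf v})}\mathsf c\,(\Phi_*\zeta)(\mathbf v)\,\chi(N(t-t_{\mathbf v})).$$

By (3.3), near an event $\mathbf v$ the residual $G$ of the linearized jump condition has leading part

$$N^{\frac12-k}\,\mathcal M_{\rm dep}(\zeta-B\Phi_*\zeta)(\mathbf v)\,\chi'(N(t-t_{\mathbf v})).$$

In the variable $N(t-t_{\mathbf v})$, the remainder has bounded support and has $C^k$ norm at most

$$N^{\frac12-k}\big(C\delta|\zeta(\mathbf v)|+C\delta|\Phi_*\zeta(\mathbf v)|+o(1)\big).$$

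The residuals of the linearized problem thus satisfy

$$\limsup_{N\to\infty}\int_0^{t_*}e^{-2at}\mathcal N^2\le C|\zeta-B\Phi_*\zeta|_a^2+C\delta^2|\zeta|_a^2. \tag{4.4}$$

The constants $c$ and $C$ in (4.3)–(4.4) do not depend on $t_*$, $\mathcal J$ or $\zeta$. Moreover $\|w^N\|_{L^2}$, $\|y^N\|_{\ell^2}$ and all terms of $\mathcal N$ other than $\partial_t^kG$ tend to zero uniformly in time.

Multiplying (3.4) by $e^{-2at}$ and integrating gives

$$\int_0^{t_*}e^{-2at}\|w\|_{H^k}^2\le\frac{C}{\theta+2a}\Big(\|w(0)\|_{H^k}^2+\int_0^{t_*}e^{-2at}\big(\|w\|_{L^2}^2+\|y\|_{\ell^2}^2+\mathcal N^2\big)\Big). \tag{4.5}$$

Since $w^N(0)=0$ for large $N$, the linear assertion follows.

For the nonlinear assertion, normalize $|\zeta|_a=\varepsilon/(2C_{t_*})$. Take $v=v^0+w^N$ and $y=y^N$, and define $F,G$ by (3.5). The background contributes $O_{t_*,\mathcal J}(\delta)$ to all the norms. The quadratic terms tend to zero as above. So do the interior terms linear in $\psi$, because $\partial_t^ly^N=O(N^{-1/2})$ for $l\le k$. Thus (3.6) holds for $\delta$ small and $N$ large, and (4.3)–(4.5) give

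$$c|\zeta|_a^2\le C|\zeta-B\Phi_*\zeta|_a^2+C\delta^2|\zeta|_a^2+C_{t_*,\mathcal J}\,\delta^2.$$

The last two terms are absorbed when $\delta\le\delta_0(t_*,\mathcal J)$. ∎

The group $\Lambda\subset\mathbb Z\times\mathbb R$ generated by the $\mathbf e_i$ is free abelian of finite rank. Translating a large cube in it, we obtain for each $\eta>0$ a finite set $\Xi$ of events, contained in one coset of $\Lambda$ and in $\{t>1\}$, with

$$\#\big((\Xi+\mathbf e_i)\setminus\Xi\big)\le\eta\,\#\Xi\qquad(1\le i\le p). \tag{4.6}$$

We then take $t_*$ large enough for $\Xi$.

*End of the proof of Theorem 3.1.* Suppose that linear damping holds at a rate $\theta>-2\sigma_{\rm sp}$. Then $B_{\lambda,\xi}\zeta_*=\zeta_*\ne0$ for some $\lambda,\xi$ with $a=\Re\lambda>-\theta/2$. Put $\zeta(j,t)=e^{\lambda t+\mathrm ij\xi}\zeta_*$ on $\Xi$ and $\zeta=0$ elsewhere. Then $|\zeta|_a^2=|\zeta_*|^2\#\Xi$, whereas $|\zeta-B\Phi_*\zeta|_a^2\lesssim\eta\,\#\Xi$. For small $\eta$ this contradicts (4.2). ∎

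### 4.2. Prescribing arrival times

An *edge* is a pair $e=(\mathbf v,i)$ with $\mathbf v\in\Xi$ and $1\le i\le p$. For small $s$, define its transit map $\phi_e$ by

$$\Phi_i(\mathbf v+(0,s))=\mathbf v+\mathbf e_i+(0,\phi_e(s)).$$

Consider a family of backgrounds $v^0(h)$ with common $t_*$ and $\mathcal J$, indexed by an open neighborhood of $0$ in a normed space. We assume that it is smooth on finite-dimensional affine subspaces, that $v^0(0)=0$, and that $v^0(h)\to0$ in $C^{k+1}$ as $h\to0$. A dot denotes a first variation in $h$.

We call the family *flexible* if there is $r_*>0$ such that, at every small $h$, the linear forms

$$\dot h\mapsto\partial_s^l\dot\phi_e(s)\qquad(e\text{ an edge},\ |s|<r_*,\ l\ge0)$$

are linearly independent. The next lemma chooses scales one after another, in the spirit of [AK].

**Lemma 4.2.** *Given a flexible family and triangular shifts $\pi_1,\dots,\pi_p$, there are arbitrarily small $h$ and $\ell_1,\dots,\ell_J>0$ such that $t(m)=\sum_l\ell_lm_l$ is injective on $\{0,\dots,2Q\}^J$ and*

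$$\phi_{(\mathbf v,i)}(t(m))=t(\pi_im)\qquad\text{for all edges and all }m\in\mathcal Q.$$

*Proof.* Let $\nu^i_l$ be the increments of $\pi_i$, and write $t_l(m)=\sum_{j\le l}\ell_jm_j$. We show by induction on $l$ that there are arbitrarily small $h,\ell_1,\dots,\ell_l$ with two properties. First, $t_l$ is injective on $\{0,\dots,2Q\}^l$. Second, for each $e=(\mathbf v,i)$ and $m\in\{0,\dots,Q-1\}^l$, the function

$$\Psi_{e,m}(s)=\phi_e(s)-s-\sum_{j\le l}\ell_j\nu_j^i(m)$$

vanishes to order at least $Q^{J-l}$ at $t_l(m)$. For $l=0$ take $h=0$. The case $l=J$ is the lemma.

Assume the statement at level $l<J$, with parameter $h_l$. Recall that $\nu^i_{l+1}$ depends only on $m_1,\dots,m_l$. We need $\Psi_{e,m}-\ell\,\nu_{l+1}^i(m)$ to vanish to order $Q^{J-l-1}$ at each of the $Q$ points $t_l(m)+\ell m'$, $0\le m'<Q$.

List these points with their multiplicities. The requirement is that the $Q^{J-l}$ successive Newton divided differences at this list vanish. These divided differences are smooth in $(h,\ell)$, including at $\ell=0$, where they are the first $Q^{J-l}$ Taylor coefficients of $\Psi_{e,m}$ at $t_l(m)$.

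Taken over all $e$ and $m$, they therefore vanish at $(h_l,0)$. Their differential in $h$ is onto, by flexibility and because the points $t_l(m)$ are distinct. The implicit function theorem, on a finite-dimensional affine subspace through $h_l$, gives solutions $h\to h_l$ as $\ell\to0$. Take $\ell_{l+1}=\ell>0$ small enough that $t_{l+1}$ is injective. ∎

**Proposition 4.3.** *Suppose that $a=\sigma_{\rm sc}$ is finite and that each $\Xi$ admits a flexible family. For every $C_1$ there is $\Xi$ such that (4.2) fails for arbitrarily small members of its family.*

*Proof.* Take $\mathsf L,\mathsf R,\Theta_i$ from Lemma 2.2, and let $\eta>0$. Choose $\Xi$ as in (4.6). Choose $\Gamma$ and shifts $\pi_i$ associated with $\Theta_i$ by Lemma 2.3, and then $h$ and $t(\cdot)$ by Lemma 4.2.

Write $(\mathbf v;m)$ for the event $\mathbf v+(0,t(m))$. For small $\ell_l$, these events are distinct for $\mathbf v\in\Xi\cup\bigcup_i(\Xi+\mathbf e_i)$ and $m\in\{0,\dots,2Q\}^J$, and $|t(m)|\le1$. On $\Xi\times\mathcal Q$ define

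$$\zeta(\mathbf v;m)=e^{at_{\mathbf v}}\mathsf L\,\Gamma(m),\qquad \zeta'(\mathbf v;m)=e^{at_{\mathbf v}}D_{a,0}\mathsf R\,\Gamma(m),$$

and extend both by zero. Then $\zeta=B\zeta'$ and, in the Hilbert–Schmidt norm, $|\zeta|_a^2\ge c\,Q^J\#\Xi$.

Let $(\mathbf v,m)\in\Xi\times\mathcal Q$. At the event $\Phi_i(\mathbf v;m)=(\mathbf v+\mathbf e_i;\pi_im)$ we have

$$(\Phi_*\zeta)_i=e^{at_{\mathbf v}}\mathsf R_i\Theta_i\Gamma(m),\qquad \zeta_i'=e^{at_{\mathbf v}}\mathsf R_i\Gamma(\pi_im),$$

the second identity holding if $(\mathbf v+\mathbf e_i,\pi_im)\in\Xi\times\mathcal Q$. For all but a fraction $2\eta$ of the pairs $(\mathbf v,m)$, this is the case and the two values differ by $O(\eta e^{at_{\mathbf v}})$. By injectivity, at most $4\eta\,Q^J\#\Xi$ other events lie in the support of $(\Phi_*\zeta)_i$ or $\zeta_i'$. Each contributes a bounded amount to the weighted norm. Therefore

$$|\zeta-B\Phi_*\zeta|_a^2\le\|B\|^2\,|\zeta'-\Phi_*\zeta|_a^2\le C\eta\,|\zeta|_a^2,$$

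with $C$ independent of $\eta$. It suffices to take $C\eta C_1^2<1$. ∎

*End of the proof of Theorem 3.2.* Suppose that nonlinear damping holds at a rate $\theta>-2\sigma_{\rm sc}$. Lemma 4.1 and Proposition 4.3 give a contradiction once we construct flexible families.

The unperturbed characteristic segments of two different edges meet at most once. By (H4), on the segment of each edge $e=(\mathbf v,i)$ we can pick an interior point that lies on no other segment, and a vector $\mathbf w_e$ with $d\alpha_i(\bar W)\mathbf w_e\ne0$ at that point. Choose small disjoint neighborhoods $\mathcal U_e$ of these points. Let $v^0(h)=h\in C_c^\infty(\bigcup_e\mathcal U_e)$, with the $C^{k+1}$ norm.

Characteristics solve $dt/dx=1/\alpha_i(V^0)$. Thus $\dot\phi_e(s)$ is the integral along the characteristic of $d\alpha_i(V^0)\dot h$, against a smooth nonvanishing weight. In $\mathcal U_e$, use as coordinates $x$ and the label $s$ of the $i$-characteristic. Take $\dot h=\chi_1(x)\chi_2(s)\mathbf w_e$, with $\chi_1\ge0$ a narrow bump and $\chi_2\in C_c^\infty(-r_*,r_*)$ arbitrary.

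For $r_*$ and $h$ small, we get $\dot\phi_e=c_e\chi_2$, with $c_e$ smooth and nonvanishing. We also get $\dot\phi_{e'}=0$ on $(-r_*,r_*)$ for $e'\ne e$. The family is flexible. ∎

## 5. A counterexample without forcing

We prove Theorem 3.3(2). The backgrounds will now be exact solutions, carried by the sonic mode.

*The system.* Let $d=n-1\ge6$. Appendix A provides $B\in\mathcal M_d(\mathbb R)$ with $\det B>0$ and $\mu(B)<1=\bar\mu(B)$. Choose a smooth $M:\mathbb R\to GL_d(\mathbb R)$ with $M(-\frac12)=I$ and $M(\frac12)=B$. Fix an irrational $q_*\in(0,\frac12)$. Let $\vartheta(q)=0$ for $q\le q_*$ and $\vartheta'(q)=e^{-1/(q-q_*)}$ for $q>q_*$, and put

$$\kappa(q)=\operatorname{diag}\big(i/n+\vartheta(q)\big)_{1\le i\le d}.$$

For $W=(q,u)\in\mathbb R\times\mathbb R^d$, consider

$$\partial_tq+\partial_x(q^2/2)=q,\qquad \partial_t\big(M(q)\kappa(q)u\big)+\partial_x\big(M(q)u\big)=M'(q)u. \tag{5.1}$$

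The profile is $\bar q=x-\frac12$ on $(0,1)$, extended with period $1$, and $\bar u=0$. The speeds are $q$ and the $1/\kappa_i(q)$. They are distinct near $|q|\le\frac12$, since $0<\kappa_i<2$ there.

The linearized interior equations are $\partial_tq+\bar q\,\partial_xq=0$ and $\kappa(\bar q)\partial_tu+\partial_xu=0$. Moreover

$$\mathcal M_{\rm dep}\zeta=(0,\zeta),\qquad \mathcal M_{\rm arr}\zeta=(0,B\zeta),\qquad [f_0(\bar W)]=(-1,0).$$

So (H1)–(H3) hold, the reflection matrix is $B$, $\mathsf c=0$, $\sigma_{\rm son}=\frac12-k$ and $\sigma_{\rm sc}\ge0$.

*Exact backgrounds.* For each cell $(j,j+1)$ crossed by an edge, take $h_j\in C_c^\infty(0,t_*-\log q_*)$, small in $C^{k+1}$. On the right half of that cell define $q^0>0$ implicitly by

$$x-j-\tfrac12=q^0+h_j(\omega),\qquad \omega=t-\log q^0. \tag{5.2}$$

Near the center of the cell, $q^0=\bar q$ for all $t\in[0,t_*]$. Differentiating (5.2) shows that $q^0_t+q^0q^0_x=q^0$. Extend $q^0$ to the left half of the next cell by odd reflection across $x=j+1$, and set $q^0=\bar q$ elsewhere. Then $[(q^0)^2]=0$. Thus $V^0=(q^0,0)$ solves (3.5) with $F=0$, $G=0$ and $y=0$.

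*Flexibility.* Different cells involve different $h_j$, so we consider the edges crossing one cell. From (5.2),

$$\dot q^0=-\frac{\dot h_j(\omega)}{1-h_j'(\omega)/q^0}.$$

Along the part of a transverse characteristic where $q^0\ge q_*/2$, $q^0$ increases and $\omega$ decreases, because $\kappa_i<1/q^0$. Using $\omega$ as the variable of integration, we find

$$\dot\phi_e(s)=\int\mathsf m_e(s,\omega)\,\vartheta'(\mathsf q_e(s,\omega))\,\dot h_j(\omega)\,d\omega. \tag{5.3}$$

Here $\mathsf m_e$ is smooth and nonvanishing, and $\mathsf q_e$ is the value of $q^0$ on the characteristic. At $h=0$ we have $\partial_s\mathsf q_e=(1/q-\kappa_i)^{-1}>0$, and positivity persists for small $h$. The kernel in (5.3) vanishes for $\omega\ge\omega_e(s)$, where $\omega_e(s)$ is defined by $\mathsf q_e=q_*$.

The numbers $\omega_e(s)$ are distinct for distinct pairs $(e,s)$. Indeed, at $h=0$,

$$\omega_{(\mathbf v,i)}(s)=t_{\mathbf v}+s+(\tfrac12+q_*)\,i/n-\log q_*.$$

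All $s_i$ equal $1$ and $\tau_i-\tau_{i'}\in\frac1n\mathbb Z$, so the times of two events of $\Xi$ on the same shock differ by an element of $\frac1n\mathbb Z$. As $q_*$ is irrational, the numbers $\omega_e(0)$ are distinct. For small $h$ and $r_*$, the maps $\omega_e$ are therefore increasing on $(-r_*,r_*)$ and have disjoint ranges.

Suppose that a nontrivial finite combination of the forms $\partial_s^l\dot\phi_e(s)$ vanishes. Among the pairs $(e,s)$ that occur, take the one with the largest $\omega_e(s)$. Test with $\dot h_j$ supported near that value, so that no other pair contributes. We obtain

$$\sum_{l\le l_0}c_l\,\partial_s^l\big(\mathsf m_e\,e^{-1/(\mathsf q_e-q_*)}\big)=0,\qquad c_{l_0}\ne0,$$

for $\omega$ just below $\omega_e(s)$. As $\mathsf q_e\downarrow q_*$, the $l$th derivative is asymptotic to

$$\mathsf m_e\,(\partial_s\mathsf q_e)^l\,(\mathsf q_e-q_*)^{-2l}\,e^{-1/(\mathsf q_e-q_*)}.$$

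The term $l=l_0$ dominates, a contradiction. So the family is flexible.

*Removing the forcing.* Suppose that nonlinear damping holds at a rate $\theta>0$ for solutions with $F=0$, $G=0$ and $y=0$. We show that (4.2) then holds for $a=\sigma_{\rm sc}$ and all sufficiently small backgrounds (5.2), with $C_1$ independent of $\Xi$. This contradicts Proposition 4.3.

The pair $(q^0,u)$ is an unforced solution exactly when $u$ solves a *linear* problem,

$$\mathcal Lu=0,\qquad [M(q^0)u]=0, \tag{5.4}$$

where $\mathcal L$ is restricted to the $u$-components. All its speeds are positive. With smooth right sides $(F,G)$ vanishing near the initial time and zero initial data, it is solved by the method of characteristics. The usual finite-time estimate

$$\|u(t)\|_{H^k}^2\le C\|u(s)\|_{H^k}^2+C\int_s^t\mathcal N^2\qquad(0\le t-s\le2) \tag{5.5}$$

holds uniformly for small $\delta$. So does its $L^2$ analogue, which involves only $\|F\|_{L^2}$ and $\|G\|_{\ell^2}$.

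Let $u$ solve (5.4) on $[s,t_*]$. By (5.5), we may normalize $\|u(s)\|_{H^k}$ to a constant depending only on $t_*$ so that $\|u\|_{H^k}\le\varepsilon/2$ throughout. Apply the assumed estimate to $(q^0,u)$. The background contributes $O_{t_*,\mathcal J}(\delta^2)$, which is at most $e^{-\theta t_*}\|u(s)\|_{H^k}^2$ for $\delta\le\delta_0(t_*,\mathcal J)$. Hence

$$\|u(t)\|_{H^k}^2\le Ce^{-\theta(t-s)}\|u(s)\|_{H^k}^2+C\int_s^t\|u\|_{L^2}^2, \tag{5.6}$$

with $C$ independent of $t_*$ and $\mathcal J$. By linearity the normalization may be dropped.

The pulses $w^N$ of Lemma 4.1 can be constructed within the $u$-components, with $y^N=0$ since $\mathsf c=0$. Let $(F,G)$ be their residuals in (5.4); these satisfy (4.4). Take a smooth partition of unity $\sum_l\chi_0(t-l)=1$, with $\chi_0$ supported in $(-1,1)$. Let $u_l$ be the solution with zero initial data and right sides $\chi_0(t-l)(F,G)$. Then $w^N=\sum_lu_l$, and $\sup_t\|u_l\|_{L^2}\to0$ as $N\to\infty$.

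Using (5.5) up to time $l+1$ and (5.6) afterwards, we get for $t\ge l-1$

$$\|u_l(t)\|_{H^k}^2\le Ce^{-\theta(t-l)}\int_{l-1}^{\min(t,l+1)}\mathcal N^2+o(1),$$

while $u_l(t)=0$ for $t\le l-1$. Summing with the Cauchy–Schwarz inequality yields

$$\|w^N(t)\|_{H^k}^2\le C\int_0^te^{-\theta(t-s)/2}\mathcal N^2\,ds+o(1).$$

Since $a\ge0$, we may multiply by $e^{-2at}$ and integrate. Then (4.3) and (4.4) give (4.2), which completes the proof. ∎

## 6. Discussion and open problems

The condition $\bar\mu(B)<1$ arose in [RZ] from a particular choice of energy. Theorem 3.1 shows that the linear problem does not need it. Theorem 3.2 shows that, under (H4), no other method can weaken it in a nonlinear estimate that tolerates forcing. Both theorems allow semisimple transverse characteristics of constant multiplicity. A double transverse characteristic is what excluded the $4\times4$ Richard–Gavrilyuk model from [RZ].

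We have not decided the endpoint rates $\theta_{\rm lin}$ and $\theta_{\rm nl}$ when they are positive. Without forcing, we have proved failure only for the systems (5.1). It would be interesting to know whether the exact solutions of a generic system form flexible families.

Finally, we make no claim about the low-frequency spectrum of the waves in Section 5. Nor does failure of damping exclude nonlinear stability with a loss of derivatives. Whether such stability can hold when $\mu(B)<1\le\bar\mu(B)$ is not addressed here.

## Appendix A. An explicit gap in $\mathcal M_d(\mathbb R)$, $d\ge6$

The existence of real matrices with a gap is due to Voisin [CBA]. We give a short explicit construction with positive determinant.

Let $e_l$, $l\in\mathbb Z/3\mathbb Z$, be the standard basis of $\mathbb R^3$. Define $d\times3$ matrices $\mathsf R$ and $\mathsf L$ whose first six rows, indexed by $(l,\pm)$, are

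$$\mathsf R_{l,\pm}=\frac{e_l\pm2e_{l+1}}{\sqrt{10}},\qquad \mathsf L_{l,\pm}=\frac{2e_l\mp e_{l+1}}{\sqrt{10}},$$

and whose other rows vanish. Both have orthonormal columns. Complete them to $(\mathsf R,\mathsf R')$ and $(\mathsf L,\mathsf L')$ in $\mathrm{SO}(d)$, and set

$$B=\mathsf L\mathsf R^T+\tfrac12\,\mathsf L'\mathsf R'^T.$$

Then $\det B>0$, $\|B\|=1$ and $B\mathsf R=\mathsf L$.

Corresponding rows of $\mathsf R$ and $\mathsf L$ have equal length. So for diagonal $S$, the matrices $S\mathsf R$ and $S\mathsf L=(SBS^{-1})S\mathsf R$ have the same Hilbert–Schmidt norm. Hence $\bar\mu(B)=1$.

If $\mu(B)=1$, then some $UB$ has an eigenvector with an eigenvalue of modulus one. This vector has the form $\mathsf Rz$ with $0\ne z\in\mathbb C^3$, and $|\mathsf R_{l,\pm}z|=|\mathsf L_{l,\pm}z|$. These six equations read

$$3\big(|z_{l+1}|^2-|z_l|^2\big)\pm8\,\Re(z_l\bar z_{l+1})=0.$$

Thus $z_1,z_2,z_3$ are three pairwise orthogonal vectors of equal length in $\mathbb C\simeq\mathbb R^2$, which forces $z=0$. Therefore $\mu(B)<1$.
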